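# Finite differences and the GUE limit of random lozenge tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Gorin and Panova that the horizontal lozenges near the straight side of a uniformly tiled trapezoid converge to GUE eigenvalues. A telescoping sum shows that certain determinants, built from repeated finite differences of a polynomial, have mean zero. These differences tend to Hermite polynomials, and convergence of moments follows. The proof uses no characters, matrix integrals or contour integrals, and the boundary need not have a limit profile.

*Keywords:* lozenge tilings, Gelfand–Tsetlin patterns, GUE, Hermite polynomials.

## 1. Introduction

### 1.1. Overview

A *signature* of length $N$ is a sequence of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_N)$. For $\kappa$ of length $N-1$, write $\kappa\prec\lambda$ if $\lambda_i\ge\kappa_i\ge\lambda_{i+1}$ for all $i$. Consider the trapezoid of width $N$ with dents at the positions $\lambda_i+N-i$ of its long side. Its lozenge tilings correspond to the chains of signatures
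$$\Upsilon^1\prec\Upsilon^2\prec\dots\prec\Upsilon^N=\lambda ,$$
where the horizontal lozenges on the $n$th vertical line sit at $\Upsilon^n_i+n-i$. We choose the chain uniformly at random.

Let $M$ be a $k\times k$ Hermitian matrix with density proportional to $\exp(-\operatorname{Tr}M^2/2)$, and let $\mathbb{GUE}_k$ be the vector of its eigenvalues in decreasing order. Our subject is the main probabilistic result of Gorin and Panova [GP].

**Theorem 1.1** ([GP, Theorems 1.7 and 5.1]). *Let $f:[0,1]\to\mathbb R$ be weakly decreasing, piecewise differentiable, and nonconstant on $(0,1)$. Let the signatures $\lambda=\lambda(N)$ satisfy*
$$\sum_{i=1}^N\Bigl|\frac{\lambda_i}{N}-f(i/N)\Bigr|=o(\sqrt N),\qquad \sup_{i,N}\frac{|\lambda_i|}{N}<\infty .$$
*Put*
$$E(f)=\int_0^1 f(t)\,dt,\qquad S(f)=\int_0^1 f(t)^2\,dt-E(f)^2+\int_0^1 f(t)(1-2t)\,dt .$$
*Then for each fixed $k$, in distribution as $N\to\infty$,*
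$$\frac{\Upsilon^k-NE(f)}{\sqrt{NS(f)}}\longrightarrow\mathbb{GUE}_k .$$

**Corollary 1.2** ([GP, Corollary 1.8]). *With the same hypotheses and scaling, $(\Upsilon^1,\dots,\Upsilon^k)$ converges jointly to the eigenvalues of the top-left corners of $M$ of sizes $1,\dots,k$.*

### 1.2. Our method

We derive both statements from one that does not mention $f$. Set
$$m=\frac{\lambda_1+\dots+\lambda_N}{N},\qquad a_i=\lambda_i-m+\frac{N+1}{2}-i .$$
The $a_i$ are the positions of the dents, shifted so that $\sum_i a_i=0$.

**Theorem 1.3.** *Suppose that, for some $S>0$,*
$$\max_i|a_i|=o(N^{3/2}),\qquad \frac1{N^3}\sum_{i=1}^N a_i^2\longrightarrow S+\frac1{12}. \tag{1.1}$$
*Then $(\Upsilon^k-m)/\sqrt{NS}\to\mathbb{GUE}_k$ in distribution for each fixed $k$. Moreover, the first $k$ rows converge jointly to the eigenvalues of the corners of $M$.*

The proof has three steps.

1. Take a polynomial vanishing at all the $a_i$, and apply the difference operator to it $N-k$ times. Any $k\times k$ determinant having the result as a row, evaluated on the $k$th line and divided by the Vandermonde determinant, has mean exactly zero (Proposition 3.2).
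2. After scaling, such differences tend to Hermite polynomials (Proposition 4.1).
3. The relations of step 1 determine all symmetric moments, and GUE satisfies the same relations with Hermite polynomials (Section 5.1).

### 1.3. Comparison with other approaches

The GUE limit was first obtained for special domains, through determinantal correlation kernels, in [OR] and [JN]. The proof of Theorem 1.1 in [GP] writes a Bessel generating function of $\Upsilon^k$ as a normalized Schur function. It reduces this to one variable by a determinantal identity and analyses a contour integral by steepest descent. Novak [Nov] replaced that analysis by an expansion of the Harish-Chandra–Itzykson–Zuber integral in monotone Hurwitz numbers, which relies on separate results about the expansion and its convergence. See [Gor, Lecture 20] for a textbook account, and [AG] for an extension to general domains that takes the trapezoid case as input.

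Both general proofs need the asymptotics of a transcendental transform. In ours, the only asymptotic step is to find the limits of two explicit products.

To our knowledge the argument is new, but its parts have antecedents.

- Lemma 3.1 is the classical summation behind the product formula for the number of tilings; compare [CLP].
- Polynomial observables whose means pass from one level to the next underlie [OO] and [OV].
- Proposition 3.2 is a biorthogonality relation in the sense of [Bor]. It is a lattice relative of the fact that the mean characteristic polynomial of a corner of an invariant random matrix is a multiple of a derivative of the full one [GM, Theorem 1.1].
- Hoskins and Steinerberger [HS] showed that high derivatives of polynomials with independent roots approach Hermite polynomials. Proposition 4.1 is a deterministic finite-difference version of their computation.

Section 6, which is independent of the rest, gives a short joint derivation of the two exact formulas on which the method of [GP] rests. We do not treat the other applications of that method.

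## 2. Definitions and setup

For $x\in\mathbb R^n$ and polynomials $g_1,\dots,g_n$ in one variable, write
$$\Delta(x)=\prod_{i<j}(x_i-x_j),\qquad [g_1,\dots,g_n](x)=\det\bigl[g_i(x_j)\bigr]_{i,j=1}^n .$$
The ratio $[g_1,\dots,g_n]/\Delta$ is a symmetric polynomial. It equals $1$ if each $g_i$ is monic of degree $n-i$.

We denote differentiation by $\partial$ and put
$$\nabla g(z)=g(z+\tfrac12)-g(z-\tfrac12).$$
This operator lowers the degree of a nonconstant polynomial by exactly one. Hence every polynomial is $\nabla$ of another.

We use the centred positions of the lozenges,
$$\ell^n_i=\Upsilon^n_i-m+\frac{n+1}{2}-i .$$
For $x\in\mathbb R^n$ whose gaps $x_j-x_{j+1}$ are positive integers, write $y\lhd x$ if $y\in\mathbb R^{n-1}$ and
$$y_j\in\{x_{j+1}+\tfrac12,\ x_{j+1}+\tfrac32,\ \dots,\ x_j-\tfrac12\},\qquad j=1,\dots,n-1 .$$
This is the relation $\prec$ in the new coordinates. Thus $\ell^1\lhd\dots\lhd\ell^N=a$ is uniform among all such chains ending at $a$.

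We need four standard facts. The last is used only for joint convergence.

**(F1)** The density of $\mathbb{GUE}_k$ on $\{x_1>\dots>x_k\}$ is proportional to $\Delta(x)^2e^{-|x|^2/2}$ [AGZ].

**(F2)** The monic Hermite polynomial $H_r=e^{-\partial^2/2}x^r$ is orthogonal to all polynomials of degree less than $r$ for the weight $e^{-x^2/2}$.

**(F3)** Let $X$ be a random vector with $\mathbb E e^{|X|}<\infty$. If all mixed moments of $X_N$ converge to those of $X$, then $X_N\to X$ in distribution [Bil, Sections 29–30].

**(F4)** Given that $M$ has eigenvalues $x$, the eigenvalues $x^1,\dots,x^{k-1}$ of its smaller corners are uniformly distributed on the polytope $\Pi(x)$ defined by $x^{n+1}_i\ge x^n_i\ge x^{n+1}_{i+1}$, where $x^k=x$ [Bar].

## 3. Summation formulas

**Lemma 3.1.** *For polynomials $g_1,\dots,g_{n-1}$ and $x\in\mathbb R^n$ with positive integer gaps,*
$$\sum_{y\lhd x}[\nabla g_1,\dots,\nabla g_{n-1}](y)=[g_1,\dots,g_{n-1},1](x).$$

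*Proof.* The variable $y_j$ occurs only in column $j$, and its range does not depend on the other variables. Summing each column separately, the left side telescopes to
$$\det\bigl[g_i(x_j)-g_i(x_{j+1})\bigr]_{i,j=1}^{n-1}.$$
On the right side, subtract column $j+1$ from column $j$ for $j=1,\dots,n-1$ in turn. The last row becomes $(0,\dots,0,1)$, and we obtain the same determinant. ∎

**Proposition 3.2.** *Let $k\le N$, and let $R$ be a polynomial vanishing at $a_1,\dots,a_N$. Then for all polynomials $g_2,\dots,g_k$,*
$$\mathbb E\,\frac{[\nabla^{N-k}R,\,g_2,\dots,g_k](\ell^k)}{\Delta(\ell^k)}=0 .$$

*Proof.* Choose polynomials with $q_0=1$ and $\nabla q_j=q_{j-1}$, so that $\deg q_j=j$. By Lemma 3.1 and induction, the number of chains $\ell^1\lhd\dots\lhd\ell^k$ with a given last row is $[q_{k-1},\dots,q_0](\ell^k)$. This is a fixed nonzero multiple of $\Delta(\ell^k)$, so it cancels the denominator. The expectation is therefore a constant times
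$$\sum_{\ell^k\lhd\dots\lhd\ell^N=a}[\nabla^{N-k}R,\,g_2,\dots,g_k](\ell^k).$$

Sum over $\ell^k,\ell^{k+1},\dots,\ell^{N-1}$ in this order, using Lemma 3.1 each time. Each step removes one $\nabla$ from the first function, replaces the other functions by preimages under $\nabla$, and appends the function $1$. The result is $[R,h_2,\dots,h_N](a)$ for some polynomials $h_i$. The first row of this determinant is zero. ∎

## 4. Asymptotic analysis

Assume (1.1), fix $k$, and put
$$L=\sqrt{NS},\qquad P(z)=\prod_{i=1}^N(z-a_i)=\sum_{j=0}^N c_jz^{N-j}.$$
For $r\ge k$, let $p_r$ be the monic polynomial of degree $r$ proportional to
$$x\longmapsto\bigl(\nabla^{N-k}R_r\bigr)(Lx),\qquad\text{where } R_r(z)=z^{r-k}P(z).$$
For $r<k$ put $p_r=H_r$.

**Proposition 4.1.** *For each fixed $r$, the coefficients of $p_r$ converge to those of $H_r$ as $N\to\infty$.*

*Proof.* We may assume $k\le r\le N$. Put $n=N+r-k$, so that $R_r=\sum_jc_jz^{n-j}$. For $j\le r$ we have
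$$\partial^{N-k}z^{n-j}=\frac{(n-j)!}{r!}\,\partial^jz^r ,$$
while for $j>r$ the left side vanishes. By Taylor's formula, on polynomials,
$$\nabla=\psi(\partial)\,\partial,\qquad \psi(u)=\frac{\sinh(u/2)}{u/2}=1+\frac{u^2}{24}+\cdots .$$
Substituting $z=Lx$ and dividing by the leading coefficient gives
$$p_r(x)=\psi(\partial/L)^{N-k}\sum_{j=0}^r\frac{(n-j)!}{n!}\,\frac{c_j}{L^j}\,\partial^jx^r. \tag{4.1}$$

For fixed $j$ we have $(n-j)!/n!\sim N^{-j}$. The number $c_j/(NL)^j$ is the coefficient of $u^j$ in $\prod_i(1-b_iu)$, where $b_i=a_i/(NL)$. By the choice of $m$ and by (1.1),
$$\sum_i b_i=0,\qquad \sum_i b_i^2\to1+\frac1{12S},\qquad \max_i|b_i|\to0 .$$
Taking logarithms, and using $N/L^2=1/S$ for the second limit, we get
$$\prod_{i=1}^N(1-b_iu)\to\exp\Bigl(-\frac{u^2}{2}-\frac{u^2}{24S}\Bigr),\qquad \psi(u/L)^{N-k}\to\exp\Bigl(\frac{u^2}{24S}\Bigr).$$
Both limits are locally uniform in $u\in\mathbb C$, so the Taylor coefficients converge. Only the powers $\partial^0,\dots,\partial^r$ act nontrivially on $x^r$. Hence (4.1) tends to $e^{-\partial^2/2}x^r=H_r$. ∎

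*Remark.* The constant $1/12$ in (1.1) comes from $\psi$, that is, from the discrepancy between $\nabla$ and $\partial$.

## 5. The GUE limit

### 5.1. Moments

Let $p=(p_r)_{r\ge0}$ be any sequence of monic polynomials with $\deg p_r=r$. Let $\xi$ be a random vector in $\mathbb R^k$ with all moments finite. Say that $p$ is *adapted* to $\xi$ if
$$\mathbb E\,\frac{[p_r,g_2,\dots,g_k]}{\Delta}(\xi)=0\qquad\text{for all $r\ge k$ and all polynomials } g_2,\dots,g_k .$$
The products $p_{r_1}(x_1)\cdots p_{r_k}(x_k)$ form a basis of the polynomials in $k$ variables.

**Lemma 5.1.** *If $p$ is adapted to $\xi$ and $F$ is a symmetric polynomial, then $\mathbb EF(\xi)$ is the coefficient of $p_{k-1}(x_1)\,p_{k-2}(x_2)\cdots p_0(x_k)$ in $F\Delta$.*

*Proof.* Since $F\Delta$ is antisymmetric, so are its coefficients $\alpha_{r_1,\dots,r_k}$ in this basis. Hence
$$F=\sum_{r_1>\dots>r_k\ge0}\alpha_{r_1,\dots,r_k}\,\frac{[p_{r_1},\dots,p_{r_k}]}{\Delta},$$
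where the sum is finite. The terms with $r_1\ge k$ have mean zero. The only other term has indices $(k-1,\dots,0)$, and for it the ratio equals $1$. ∎

**Lemma 5.2.** *The sequence $(H_r)$ is adapted to $\mathbb{GUE}_k$.*

*Proof.* By (F1) and symmetry, the expectation in question is proportional to
$$\int_{\mathbb R^k}[H_r,g_2,\dots,g_k](x)\,\Delta(x)\,e^{-|x|^2/2}\,dx .$$
Expand the determinant along its first row. In the $j$th term the cofactor does not involve $x_j$, and $\Delta$ has degree $k-1<r$ in $x_j$. The integral over $x_j$ vanishes by (F2). ∎

### 5.2. Proof of Theorem 1.3

*One row.* Let $\xi_N=\ell^k/L$. Each $R_r$ vanishes at all the $a_i$, so by Proposition 3.2 the sequence $p$ of Section 4 is adapted to $\xi_N$.

For each $d$, the matrix expressing $p_0,\dots,p_d$ in monomials is unitriangular. By Proposition 4.1 it converges to the corresponding matrix for $H_0,\dots,H_d$, and so the inverse matrices converge too. Thus the coefficients of a fixed polynomial in the products of the $p_r$ converge to its coefficients in the products of the $H_r$. Lemmas 5.1 and 5.2 now give
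$$\mathbb EF(\xi_N)\longrightarrow\mathbb EF(\mathbb{GUE}_k)\qquad\text{for every symmetric polynomial } F. \tag{5.1}$$

Put the coordinates of $\xi_N$ and of $\mathbb{GUE}_k$ in uniformly random order. The mixed moments of the resulting vectors are means of symmetric polynomials, so they converge by (5.1). The limit has Gaussian tails, so (F3) gives convergence in distribution. Sorting is continuous, and therefore $\xi_N\to\mathbb{GUE}_k$. Finally, $(\Upsilon^k-m)/L$ differs from $\xi_N$ by a deterministic vector tending to zero.

*Several rows.* Let $k\ge2$ and $\zeta^n=(\Upsilon^n-m)/L$. Given $\zeta^k=x$, the array $(\zeta^1,\dots,\zeta^{k-1})$ is uniform on the points of $\Pi(x)$ with coordinates in $L^{-1}(\mathbb Z-m)$.

Suppose that possible values $x(N)$ of $\zeta^k$ converge to a vector $x$ with distinct coordinates. Then $\Pi(x)$ has positive volume and a boundary of measure zero. The polytopes $\Pi(x(N))$ are uniformly bounded, and their defining inequalities converge to those of $\Pi(x)$. By convergence of Riemann sums, the conditional laws converge weakly to the uniform law on $\Pi(x)$.

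By Skorokhod's representation we may let $\zeta^k$ converge almost surely to $\mathbb{GUE}_k$, whose coordinates are almost surely distinct. Dominated convergence then gives the joint limit of $(\zeta^1,\dots,\zeta^k)$, and (F4) identifies it with the eigenvalues of the corners of $M$. ∎

### 5.3. Proof of Theorem 1.1 and Corollary 1.2

First, $S(f)>0$. Indeed, $\int f^2-E(f)^2>0$ because $f$ is monotone and nonconstant on $(0,1)$, and
$$\int_0^1f(t)(1-2t)\,dt=\int_0^{1/2}\bigl(f(t)-f(1-t)\bigr)(1-2t)\,dt\ge0 .$$

Monotonicity gives $\sum_if(i/N)=NE(f)+O(1)$, and therefore
$$m=NE(f)+o(\sqrt N). \tag{5.2}$$
Also $\max_i|a_i|=O(N)$, which gives the first condition in (1.1).

Put $\varphi(t)=f(t)-E(f)+\frac12-t$. Then
$$\frac{a_i}{N}-\varphi(i/N)=\Bigl(\frac{\lambda_i}{N}-f(i/N)\Bigr)-\Bigl(\frac mN-E(f)\Bigr)+\frac1{2N},$$
and the average over $i$ of the absolute value of the right side tends to zero. Both $a_i/N$ and $\varphi$ are bounded, and $\varphi$ is monotone. Hence
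$$\frac1{N^3}\sum_ia_i^2\longrightarrow\int_0^1\varphi(t)^2\,dt=S(f)+\frac1{12}.$$
Theorem 1.3 applies with $S=S(f)$. By (5.2), the centring $m$ may be replaced by $NE(f)$. ∎

*Remark.* The differentiability of $f$ was not used.

## 6. Exact formulas for normalized Schur functions

For completeness we derive the integral formula and the multivariate formula of [GP]. The idea of multiplying by an inverse Vandermonde matrix appears in work of Petrov [Pet].

Let $\mu_l=\lambda_l+N-l$ and $Q(z)=\prod_l(z-\mu_l)$. Define
$$s_\lambda(x_1,\dots,x_N)=\frac{\det[x_i^{\mu_l}]}{\Delta(x)},\qquad S_\lambda(x_1,\dots,x_k)=\frac{s_\lambda(x_1,\dots,x_k,1,\dots,1)}{s_\lambda(1,\dots,1)} .$$
For an entire function $g$ and a contour surrounding all the $\mu_l$, put
$$\langle g\rangle=\frac1{2\pi\mathbf i}\oint\frac{g(z)}{Q(z)}\,dz=\sum_{l=1}^N\frac{g(\mu_l)}{Q'(\mu_l)} .$$

**Proposition 6.1.** *For $k\le N$ and distinct $x_1,\dots,x_k\in\mathbb C\setminus\{0,1\}$,*
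$$S_\lambda(x_1,\dots,x_k)=\prod_{i=1}^k\frac{(N-i)!}{(x_i-1)^{N-k}}\cdot\frac{\det\bigl[\langle z^{j-1}x_i^z\rangle\bigr]_{i,j=1}^k}{\Delta(x_1,\dots,x_k)} .$$

*Proof.* Let $V_{il}=\mu_l^{N-i}$, and let $A$ be $V$ with its first $k$ rows replaced by $A_{il}=x_i^{\mu_l}$. In the definition of $s_\lambda$, put $x_i=e^{t_i}$ for $i>k$ and let these $t_i$ tend to $0$. This gives
$$s_\lambda(x_1,\dots,x_k,1,\dots,1)=\frac{\det A}{\Delta(x_1,\dots,x_k)\,\prod_{i\le k}(x_i-1)^{N-k}\,\prod_{j<N-k}j!}.$$
The case $k=0$ reads $s_\lambda(1,\dots,1)=\det V/\prod_{j<N}j!$.

It remains to compute $\det A/\det V$. Multiply both matrices on the right by $C_{lj}=\mu_l^{j-1}/Q'(\mu_l)$. Enlarging the contour shows that $\langle z^s\rangle=0$ for $0\le s<N-1$ and $\langle z^{N-1}\rangle=1$. So $VC=[\langle z^{N-1+j-i}\rangle]$ is upper unitriangular. The matrix $AC$ has the same last $N-k$ rows as $VC$, so its determinant equals that of its top-left $k\times k$ block. This block is $[\langle z^{j-1}x_i^z\rangle]$. ∎

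The case $k=1$ is [GP, Theorem 3.8]. Since $\langle z^{j-1}x^z\rangle=(x\,\partial_x)^{j-1}\langle x^z\rangle$, substituting that case into the determinant gives [GP, Theorem 3.7].

## References

[AG] A. Aggarwal and V. Gorin, Gaussian unitary ensemble in random lozenge tilings, *Probab. Theory Related Fields* 184 (2022), 1139–1166.

[AGZ] G. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

[Bar] Yu. Baryshnikov, GUEs and queues, *Probab. Theory Related Fields* 119 (2001), 256–274.

[Bil] P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.

[Bor] A. Borodin, Biorthogonal ensembles, *Nuclear Phys. B* 536 (1999), 704–732.

[CLP] H. Cohn, M. Larsen and J. Propp, The shape of a typical boxed plane partition, *New York J. Math.* 4 (1998), 137–165.

[Gor] V. Gorin, *Lectures on Random Lozenge Tilings*, Cambridge University Press, 2021.

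[GM] V. Gorin and A. W. Marcus, Crystallization of random matrix orbits, *Int. Math. Res. Not.* (2020), no. 3, 883–913.

[GP] V. Gorin and G. Panova, Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory, *Ann. Probab.* 43 (2015), 3052–3132.

[HS] J. G. Hoskins and S. Steinerberger, A semicircle law for derivatives of random polynomials, arXiv:2005.09809.

[JN] K. Johansson and E. Nordenstam, Eigenvalues of GUE minors, *Electron. J. Probab.* 11 (2006), 1342–1371.

[Nov] J. Novak, Lozenge tilings and Hurwitz numbers, *J. Stat. Phys.* 161 (2015), 509–517.

[OO] A. Okounkov and G. Olshanski, Shifted Schur functions, *St. Petersburg Math. J.* 9 (1998), 239–300.

[OR] A. Okounkov and N. Reshetikhin, The birth of a random matrix, *Mosc. Math. J.* 6 (2006), 553–566.

[OV] G. Olshanski and A. Vershik, Ergodic unitarily invariant measures on the space of infinite Hermitian matrices, *Amer. Math. Soc. Transl. Ser. 2* 175 (1996), 137–175.

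[Pet] L. Petrov, The boundary of the Gelfand–Tsetlin graph: new proof of Borodin–Olshanski's formula, and its $q$-analogue, *Mosc. Math. J.* 14 (2014), 121–160.
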